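\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Optimal Dirac--Erd\H{o}s type bounds for disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge2$, let $H_k(G)$ and $L_k(G)$ consist of the vertices of a graph $G$ with degree at least $2k$ and at most $2k-2$, respectively. Kierstead, Kostochka and McConvey showed that if $|V(G)|\ge3k$ and $G$ has at most $t$ disjoint triangles, then $|H_k(G)|-|L_k(G)|\ge2k+t$ forces $k$ disjoint cycles. We replace $2k+t$ by $\max\{2k,3t+2\}$, which is best possible for all $t<k$. We also prove that a difference of $2k$ suffices whenever $|V(G)|\ge4k+1$. This answers a question of the same authors, who had obtained the conclusion for $|V(G)|\ge19k$. More generally, we find the least sufficient difference for every number of vertices.
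\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C70, 05C38.\par}

{\small Keywords: Disjoint Cycles, Disjoint Triangles, Degree Conditions.\par}

\section{Introduction}

We write $|G|$, $\|G\|$ and $\delta(G)$ for the order, the number of edges and the minimum degree of a simple graph $G$. \emph{Disjoint} always means vertex-disjoint. Given a positive integer $k$, put
\[H_k(G)=\{v: d(v)\ge2k\}\quad\mbox{and}\quad L_k(G)=\{v:d(v)\le2k-2\}.\]

The basic degree condition for disjoint cycles is due to Corr\'adi and Hajnal.

\begin{thm}\cite{CH}\label{thm:CH}
For $k\ge1$, every graph $G$ with $|G|\ge3k$ and $\delta(G)\ge2k$ has $k$ disjoint cycles.
\end{thm}

Among its many refinements are the degree-sum versions in \cite{E,W,KKY} and a recent degree-sequence version for $|G|=3k$ by Li and Zhang \cite{LZ}. Dirac and Erd\H{o}s \cite{DE} allowed any number of vertices of small degree, as long as these are outnumbered by vertices of large degree. They showed that for $k\ge3$, the inequality $|H_k(G)|-|L_k(G)|\ge k^2+2k-4$ guarantees $k$ disjoint cycles. Kierstead, Kostochka and McConvey made the bound linear.

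\begin{thm}\cite{KKM1}\label{thm:2k+t}
Let $k\ge2$, and let $G$ be a graph with $|G|\ge3k$ and at most $t$ disjoint triangles. If $|H_k(G)|-|L_k(G)|\ge2k+t$, then $G$ has $k$ disjoint cycles.
\end{thm}

They also showed that $2k$ is enough when $k\ge3$ and $t\le1$, and they asked whether $2k$ is enough for all graphs with at least $4k+1$ vertices. The best result on this question that we know of is in their subsequent paper.

\begin{thm}\cite{KKM2}\label{thm:19k}
Let $k\ge2$. Every graph $G$ with $|G|\ge19k$ and $|H_k(G)|-|L_k(G)|\ge2k$ has $k$ disjoint cycles.
\end{thm}

We prove optimal forms of both theorems. The first concerns the dependence on $t$.

\begin{thm}\label{thm:t}
Let $k\ge2$, and let $G$ be a graph in which the largest number of disjoint triangles is $t$. If
\[|H_k(G)|-|L_k(G)|\ge\max\{2k,\,3t+2\},\]
then $G$ has $k$ disjoint cycles or $|G|=3t+2$.
\end{thm}

Only $t\le k-1$ is of interest. In this range $\max\{2k,3t+2\}\le2k+t$, and the second alternative cannot occur if $|G|\ge3k$. So Theorem~\ref{thm:t} contains Theorem~\ref{thm:2k+t}, and is stronger whenever $1\le t\le k-2$.

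The bound is sharp for every $0\le t\le k-1$, even among graphs with at least $3k$ vertices. To see that $2k-1$ is not enough, take $K_{2k-1,2k}$ and add a matching of $t$ edges inside the smaller part; every cycle uses two vertices of that part. Now suppose $3t+1\ge2k$. Take a clique $J$ and independent sets $I$ and $I'$ with
\[|J|=2t+1,\qquad |I|=2k-t-1,\qquad |I'|=2k-2t-1,\]
and join $I$ completely to $J\cup I'$. This graph has $4k-t-1\ge3k$ vertices, its largest number of disjoint triangles is $t$, and $|H_k|-|L_k|=|J|+|I|-|I'|=3t+1$. If it had $k$ disjoint cycles, each would use exactly two of the $2k$ vertices of $J\cup I'$. At least $k-t$ of them would be $4$-cycles, so together they would need $t+2(k-t)>|I|$ vertices of $I$.

Our second result concerns the dependence on $|G|$.

\begin{thm}\label{thm:n}
Let $k\ge2$, and let $G$ be a graph with
\[|H_k(G)|-|L_k(G)|\ge2k\quad\mbox{and}\quad |G|-|L_k(G)|\ge3k.\]
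If at least one of these inequalities is strict, then $G$ has $k$ disjoint cycles.
\end{thm}

It answers the question from \cite{KKM1} and settles all smaller orders as well.

\begin{cor}\label{cor:exact}
Let $k\ge2$ and $n\ge3k$. The maximum of $|H_k(G)|-|L_k(G)|$ over all $n$-vertex graphs $G$ without $k$ disjoint cycles equals
\[\begin{cases}6k-2-n&\mbox{if } 3k\le n\le4k-2,\\ 2k&\mbox{if } n\in\{4k-1,4k\},\\ 2k-1&\mbox{if } n\ge4k+1.\end{cases}\]
In particular, every graph $G$ with $|G|\ge4k+1$ and $|H_k(G)|-|L_k(G)|\ge2k$ has $k$ disjoint cycles.
\end{cor}

Several ingredients of the proof come from earlier work. Contracting edges at vertices of small degree goes back to \cite{DE}. Shifting vertices along paths in an auxiliary digraph of triangles, and deleting a family of triangles that no such path enters, are taken from \cite{KKM1,KKM2}. Choosing a largest set of triangles and then a largest matching in the remainder is familiar from \cite{ABHP}, and our use of shortest cycles and the leftover forest follows \cite{E,KKY}. To these we add a weighted statement that is preserved by the reductions. It lets us show that, after a suitable choice of triangles, the uncovered vertices of small degree can essentially be ignored.

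Section~\ref{sec:tools} fixes notation and states the weighted result, Theorem~\ref{thm:main}. Section~\ref{sec:two} treats two disjoint cycles, including the base case $k=2$. Sections~\ref{sec:opt}--\ref{sec:small} prove Theorem~\ref{thm:main}, and Section~\ref{sec:deduce} derives the results above from it.

\section{Notation and Tools}\label{sec:tools}

Let $c(G)$ and $t(G)$ be the largest numbers of disjoint cycles and of disjoint triangles in $G$. We often identify an edge or a subgraph with its vertex set, and $V(\T)$ is the set of vertices covered by a family $\T$. For disjoint sets $A$ and $B$, the number of edges between them is $\|A,B\|$, and $d_G(A)=\sum_{v\in A}d_G(v)$. We write $G\diagup xy$ for the simple graph obtained by contracting $xy$, and $SK_5$ for $K_5$ with one edge subdivided.

A \emph{common neighbor} of an edge is a vertex adjacent to both its ends. Let $T$ be a triangle and $v\notin T$. Then $v$ is \emph{full} to $T$ if $\|v,T\|=3$, and $v$ \emph{can replace} $z\in T$ if $v$ is adjacent to both vertices of $T-z$.

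Besides Theorems~\ref{thm:CH} and~\ref{thm:2k+t}, we use two results from \cite{KKM1}. They are a special case of Lemma~3.2, and Lemma~3.3, of its arXiv version.

\begin{lemma}\cite{KKM1}\label{lem:core}
If $\delta(G)\ge2$, $|G|\ge6$ and $|H_2(G)|-|L_2(G)|\ge4$, then $c(G)\ge2$ or $G=SK_5$.
\end{lemma}

\begin{lemma}\cite{KKM1}\label{lem:onetri}
Let $T$ be a triangle in $G$ to which no vertex is full. If $|H_2(G)\setminus T|-|L_2(G)\setminus T|\ge2$, then $c(G)\ge2$.
\end{lemma}

A \emph{marked graph} is a graph $G$ together with an independent set $X$ of \emph{marked} vertices. We put $U=V(G)\setminus X$. The \emph{weight} of a vertex is
\[w_k(v)=\begin{cases}-1&\mbox{if } v\in X,\\ \min\{1,\,d(v)-2k+1\}&\mbox{if } v\in U,\end{cases}\]
and the weight of a set is the sum of the weights of its vertices. We omit the index $k$ when it is clear. A vertex is \emph{high}, \emph{middle} or \emph{low} if its weight is positive, zero or negative, respectively. Clearly $w(G)\le|H_k(G)|-|L_k(G)|$.

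The \emph{standard marking} of a graph is obtained by deleting all edges inside $L_k(G)$ and taking $X=L_k(G)$. It does not change $H_k(G)$ or $L_k(G)$, and it does not increase $c(G)$ or $t(G)$. Under this marking $w(G)=|H_k(G)|-|L_k(G)|$ and every low vertex is marked.

Let $s(G)$ be the largest number of marked vertices that can be covered by disjoint triangles, and put $\sigma(G)=|U|+s(G)$.

\begin{thm}\label{thm:main}
Let $k\ge2$, and let $G$ be a marked graph with $w_k(G)\ge2k$. Then $c(G)\ge k$, provided that at least one of the following holds:
\begin{enumerate}
\item[(A)] $\sigma(G)\ge3k$ and $\sigma(G)+w_k(G)\ge5k+1$;
\item[(B)] $w_k(G)\ge3t(G)+2$ and $|G|\ge3t(G)+3$.
\end{enumerate}
\end{thm}

The next lemma will supply the cycles that are not triangles.

\begin{lemma}\label{lem:tfree}
Let $j\ge1$, and let $M$ be a maximum matching of a triangle-free graph $W$, with $|M|\ge2j$. Suppose that $d(e)+d(f)\ge8j-4$ for all distinct $e,f\in M$, and that $d(u)+d(u')\ge4j-2$ for all distinct vertices $u,u'$ missed by $M$. Then $W$ contains $j-1$ cycles and two edges, all pairwise disjoint.
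\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=1$ is trivial. Let $j\ge2$. The missed vertices form an independent set, and no edge has a common neighbor.

Suppose that some set $B$, consisting of two edges of $M$ and at most two missed vertices, spans a cycle. Choose $B$ as small as possible. Each missed vertex outside $B$ has at most two neighbors in $B$. Each $g\in M$ outside $B$ satisfies $\|g,B\|\le4$. This is clear if $|B|=4$; otherwise any two edges of $M$ are joined by at most one edge, and again $\|g,B\|\le4$. The edges of $M$ outside $B$ form a maximum matching of $W-B$, so we are done by induction.

Now suppose there is no such $B$. Then contracting all edges of $M$ creates no parallel edges. Choose $e\in M$ with $d(e)$ minimum, and any $f\in M-e$. Form $W^*$ from $W-e-f$ by contracting the other edges of $M$. These edges $g$ satisfy $d(g)\ge4j-2$, so they become at least two vertices of degree at least $4j-6$ in $W^*$. At most one missed vertex has degree less than $2j-2$ in $W^*$. Indeed, two such vertices would both have degree exactly $2j-1$ in $W$ and have neighbors in both $e$ and $f$, giving a set $B$.

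If $j=2$, then $W^*$ has a cycle. If $j\ge3$, delete the exceptional missed vertex, if there is one. This does not affect the other missed vertices. The remaining graph has minimum degree at least $2j-2$, since $4j-7\ge2j-2$, and it has at least $4j-6\ge3(j-1)$ vertices. By Theorem~\ref{thm:CH} it has $j-1$ disjoint cycles. In both cases the cycles lift to $W-e-f$.
\end{proof}

\section{Graphs with two disjoint cycles}\label{sec:two}

\begin{lemma}\label{lem:split}
Let a cycle $C$ and trees $P_1,P_2$ be pairwise disjoint subgraphs of $G$, and let $Z$ be a set of two vertices of $P_1$. Then $G[C\cup P_1\cup P_2]$ has two disjoint cycles if
\begin{enumerate}[(a)]
\item $\|Z,C\|\ge4$ and $\|P_2,C\|\ge3$, or
\item $|C|=3$, $\|Z,C\|=6$ and $\|P_2,C\|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two disjoint trees joined by two edges span a cycle. So it suffices to partition $C$ into two paths, one receiving two edges from $P_1$ and the other two edges from $P_2$. In case (a), each vertex of $C$ has at most two neighbors in $Z$. Hence $C$ splits into two paths that each receive at least two edges from $Z$, and one of them receives two edges from $P_2$. In case (b), some edge of $C$ receives two edges from $P_2$, and the third vertex receives two from $Z$.
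\end{proof}

\begin{lemma}\label{lem:base}
Theorem~\ref{thm:main} holds for $k=2$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample of least order, so $t(G)\le1$. Suppose (B) holds. Then $w(G)\ge4+t(G)$. Also $|G|\ge6$, since a triangle-free graph on at most five vertices has at most one vertex of degree $4$. This contradicts Theorem~\ref{thm:2k+t}. So (A) holds.

Suppose $d(v)\le1$. If $v$ is marked, then deleting it preserves $\sigma$ and does not decrease $w$. If $v$ is unmarked, then $w(v)\le-2$, so $w(G)\ge4$ forces $|U|\ge7$; deleting $v$ decreases $\sigma$ by one and increases $w$. Either way $G-v$ is a smaller counterexample. Hence $\delta(G)\ge2$, and $G=SK_5$ by Lemma~\ref{lem:core}. But then $\sigma(G)+w(G)\le6+4$, contrary to (A).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: optimal packings}\label{sec:opt}

Suppose the theorem fails. Choose a counterexample $G$ with $k$ minimum and, subject to this, $|G|$ minimum. By Lemma~\ref{lem:base}, $k\ge3$. We abbreviate $t(G),s(G),\sigma(G)$ to $t,s,\sigma$, and note that $t\le k-1$. Passing to the standard marking preserves (B), so we may assume:
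\begin{equation}\label{eq:conv}
\mbox{\em if (A) fails, then (B) holds and every low vertex is marked.}
\end{equation}

A \emph{packing} is a set $\T$ of disjoint triangles covering $s$ marked vertices. For a packing $\T$, put
\[F=G[U\setminus V(\T)]\quad\mbox{and}\quad Y=X\setminus V(\T).\]
Thus $|F|=\sigma-3|\T|$. Call $\T$ \emph{optimal} if, in this order of priority,
\begin{enumerate}
\item[(O1)] $|\T|$ is maximum;
\item[(O2)] the matching number $\mu$ of $F$ is maximum;
\item[(O3)] the number of low vertices in $F$ is minimum;
\item[(O4)] the number of high vertices in $F$ is maximum;
\item[(O5)] the number of triangles in $\T$ with no high vertex is minimum;
\item[(O6)] $\|F\|$ is maximum.
\end{enumerate}
From now on $\T$ is an arbitrary optimal packing, $\tau=|\T|$ and $k'=k-\tau\ge1$. The graph $G-V(\T)$ is triangle-free. We begin with some standard exchanges.

\begin{lemma}\label{lem:ex}
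Let $T\in\T$, and let $e$ and $f$ be edges of $F$.
\begin{enumerate}[(a)]
\item If $q\in T$ is a common neighbor of $e$, then no vertex of $F-e$ can replace $q$. In particular, if a vertex of $F-e$ is full to $T$, then $\|e,T\|\le3$; and if $\|e,T\|=6$, then each vertex of $F-e$ has at most one neighbor in $T$.
\item If $e$ and $f$ are disjoint, then $\|e\cup f,T\|\le8$.
\item Let $u,u'\in F$ be distinct vertices missed by a maximum matching of $F$. If $u$ is full to $T$, then $u'$ has no unmarked neighbor in $T$. In particular, $\|\{u,u'\},T\|\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then two disjoint triangles in $T\cup F$ cover $T$, contrary to (O1). For (b), we may assume $\|e,T\|\ge5$. Then an end of $e$ is full to $T$, so $\|f,T\|\le3$ by (a); and if $\|e,T\|=6$, then $\|f,T\|\le2$. For (c), replacing an unmarked neighbor of $u'$ by $u$ would increase $\mu$, and $T$ has at most one marked vertex.
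\end{proof}

The following lemma is the main use of the minimality of $k$.

\begin{lemma}\label{lem:aug}
Let $xy$ be an edge of $G-V(\T)$. Suppose that either $x$ is marked, or $x$ is low and $xy$ belongs to a maximum matching of $F$. Then $xy$ lies in no triangle of $G$.
\end{lemma}

\begin{proof}
First we observe that there is no set of disjoint triangles that
\begin{equation}\label{eq:imp}
\parbox{5.3in}{\em covers $V(\T)\cup\{x,y\}$, or covers exactly $(V(\T)\cup\{x,y\})\setminus g$ for some edge $g$ of a triangle in $\T$ such that neither end of $g$ is low.}
\end{equation}
If $x$ is marked, such a set covers more than $s$ marked vertices. Otherwise it is a packing, and the first alternative contradicts (O1). In the second alternative, $g$ takes the place of $xy$ in a maximum matching and $F$ loses a low vertex, contrary to (O2) or (O3).

Suppose $xyq$ is a triangle. Then $q$ lies in some $T_0\in\T$. Call a triangle \emph{low} if it has a low vertex. By \eqref{eq:imp}, $T_0$ is low, since otherwise we could exchange it for $xyq$. Form a digraph on the low triangles of $\T$, with an arc from $T$ to $T'$ when some vertex of $T$ is full to $T'$. Let $\R$ consist of the triangles from which $T_0$ is reachable, including $T_0$, and let $r=|\R|$. We claim that
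\begin{equation}\label{eq:closed}
\mbox{\em no vertex outside $V(\R)\cup\{x,y\}$ is full to a triangle of $\R$.}
\end{equation}
Suppose such a vertex $v$ is full to $T_j\in\R$, and let $T_j,\dots,T_0$ be a directed path. For $1\le i\le j$, choose $v_i\in T_i$ full to $T_{i-1}$. Put $v_0=q$ and $v_{j+1}=v$. Replace each $T_i$ by $T_i-v_i+v_{i+1}$, and add $xyq$. This gives $r+1$ disjoint triangles on $V(\R)\cup\{v,x,y\}$. If $v\notin V(\T)$, we contradict \eqref{eq:imp}. Otherwise the triangle $T'\in\T$ containing $v$ is not in $\R$, and hence is not low. Discarding $T'$ contradicts \eqref{eq:imp} with $g=T'-v$. This proves \eqref{eq:closed}.

For $T\in\R$, let $\varphi(T)$ be the number of vertices in $\{x,y\}$ that are full to $T$. If $T$ has exactly one low vertex $z$, then $w(T)\le1$. In this case $\varphi(T)\le1$, since otherwise exchanging $T$ for $xyz$ contradicts \eqref{eq:imp}. If $T$ has more low vertices, then $w(T)\le-1$. So always $w(T)+\varphi(T)\le2$.

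\medskip
\noindent\textbf{Case 1:} $r\le k-2$. Let $G'=G-V(\R)$, with the inherited marks. By \eqref{eq:closed},
\[w_{k-r}(G')\ge w_k(G)-\sum_{T\in\R}(w_k(T)+\varphi(T))\ge w_k(G)-2r.\]
The triangles of $\T\setminus\R$ show that $\sigma(G')\ge\sigma-3r$, so (A) passes from $(G,k)$ to $(G',k-r)$. So does (B): since $t(G')\le t-r$, it gives $|G'|\ge w_{k-r}(G')\ge3t(G')+2+r$. By minimality $c(G')\ge k-r$, and so $c(G)\ge k$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $r=k-1$. Now $\R=\T$ and $w(V(\T))\le k-1$. As $w(x)+w(y)\le0$, the set $A=V(G)\setminus(V(\T)\cup\{x,y\})$ has weight at least $k+1$. Form $G'$ from $G-V(\T-T_0)$ by deleting one edge to $T_0$ from each of $x,y$ that is full to $T_0$. By \eqref{eq:closed}, no vertex is full to $T_0$ in $G'$, and each $v\in A$ has $d_{G'}(v)\ge d(v)-2(k-2)$. Hence
\[|H_2(G')\setminus T_0|-|L_2(G')\setminus T_0|\ge w(A)-2\ge k-1\ge2.\]
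By Lemma~\ref{lem:onetri}, $c(G')\ge2$, and again $c(G)\ge k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} when $\sigma\ge3k$}\label{sec:large}

Throughout this section we assume $\sigma\ge3k$.

\begin{lemma}\label{lem:iso}
Every low vertex of $G-V(\T)$ is isolated in $G-V(\T)$.
\end{lemma}

\begin{proof}
Otherwise there is an edge $xy$ as in Lemma~\ref{lem:aug}, because every non-isolated vertex of $F$ is covered by some maximum matching. So $xy$ is in no triangle, and $y$ is unmarked. Let $G'=G\diagup xy$, with the new vertex unmarked. This vertex has degree $d(x)+d(y)-2$, and all other degrees are unchanged. Also $c(G')\le c(G)$, and $s(G')\ge s$ because $\T$ survives.

Suppose $x$ is marked. If $d(x)\ge2$, then $\sigma(G')\ge\sigma$ and $w(G')\ge2k+1$, so $G'$ satisfies (A). If $d(x)=1$, then deleting $x$ preserves $\sigma$ and $t$, does not decrease $w$, and leaves at least $\sigma\ge3t+3$ vertices. In both cases we get a smaller counterexample.

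So $x$ is unmarked, and (A) holds by \eqref{eq:conv}. Since $d(x)+d(y)\le|U|+|X|$,
\[w(G)\le(|U|-2)-|X|+(d(x)+d(y)-4k+2)\le2\sigma-4k.\]
With (A), this gives $\sigma\ge3k+1$. Thus $\sigma(G')\ge3k$. Moreover $w(G')\ge w(G)+1$: the new vertex has weight at least $w(y)$ unless $d(x)=1$, in which case it has weight at least $w(y)-1$ and $w(x)\le-2$. So $G'$ is a smaller counterexample.
\end{proof}

Let $W$ be obtained from $F$ by deleting its low vertices. Then $W$ has matching number $\mu$, and each $v\in W$ satisfies $d_W(v)+\|v,V(\T)\|=d(v)\ge2k-1+w(v)$. By Lemma~\ref{lem:ex}, for any two disjoint edges $e,f$ of $W$ and any two vertices $u,u'\in W$ missed by a maximum matching,
\begin{align}
d_W(e)+d_W(f)&\ge8k'-4+w(e)+w(f),\label{eq:edges}\\
d_W(u)+d_W(u')&\ge4k'-2+w(u)+w(u').\label{eq:missed}
\end{align}

\begin{lemma}\label{lem:mu}
$\mu\le2k'-1$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:tfree}, $W$ has a family $\C$ of $k'-1$ disjoint cycles such that $\Phi=W-V(\C)$ has two disjoint edges. Choose such a family with $|V(\C)|$ minimum. As $\T\cup\C$ consists of $k-1$ cycles, $\Phi$ is a forest.

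We choose disjoint subtrees $P_1,P_2$ of $\Phi$ and two-element sets $Z_i\subseteq V(P_i)$. If $\Phi$ has two nontrivial components, let these be $P_1$ and $P_2$, and let $Z_i$ consist of two leaves of $P_i$. Otherwise take a longest path in $\Phi$; it has at least four vertices. At each of its ends we find either two leaves with a common neighbor, or a leaf with a neighbor of degree $2$. In the first case $Z_i$ is the pair of leaves and $P_i$ is the path joining them; in the second, $P_i=Z_i$ is the pendant edge. Thus $d_\Phi(Z_i)\le3$, with equality only in the last situation.

A vertex $v\in Z_i$ has at most two neighbors on any $C\in\C$. Indeed, three neighbors cut $C$ into three arcs, each of length at least $2$. One arc forms a shorter cycle with $v$, and the rest of $C$ contains an edge, as does $P_{3-i}$. This contradicts the choice of $\C$.

Now Lemma~\ref{lem:split} gives $\|Z_1\cup Z_2,C\|\le6$ for $C\in\C$. It also gives $\|Z_1\cup Z_2,T\|\le7$ for $T\in\T$, with equality only if the edges split as $5+2$ or $6+1$. Therefore
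\[8k-4+w(Z_1\cup Z_2)\le d(Z_1\cup Z_2)\le7\tau+6(k'-1)+6=7k-k'.\]
So $k=3$, $k'=1$, and equality holds throughout. In particular $\Phi=W$ has just one nontrivial component $\Phi_0$, and each $Z_i$ is a pendant edge with two middle ends and $\|Z_i,V(\T)\|=7$. We may write $\T=\{T_1,T_2\}$, where $\|Z_i,T_i\|\ge5$ and $\|Z_{3-i},T_i\|\ge1$.

The pendant edge $Z_i$ belongs to a maximum matching and has two common neighbors in $T_i$. If $T_i$ had a high vertex and no low vertex, then exchanging $T_i$ for $Z_i+q$, for a suitable common neighbor $q$, would contradict (O4). Hence $w(T_i)\le1$, and $w(W)\ge4$. By \eqref{eq:missed}, $W$ has at most one isolated vertex. So $\Phi_1=\Phi_0-Z_1-Z_2$ is a nonempty tree, and $d_W(\Phi_1)=2|\Phi_1|$. Its vertices have degree at least $5$ in $G$, so $\|\Phi_1,V(\T)\|\ge3$. Choose $i$ with $\|\Phi_1,T_i\|\ge2$. Then the tree $\Phi_0-Z_i$ sends at least three edges to $T_i$. By Lemma~\ref{lem:split}, there are two disjoint cycles avoiding $T_{3-i}$, a contradiction.
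\end{proof}

\begin{lemma}\label{lem:W}
$\mu\le1$, and a maximum matching misses at most one vertex of $W$.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching of $W$, and let $\T_0$ be the set of triangles in $\T$ with three high vertices. As $2k\le w(G)\le2\tau+|\T_0|+w(W)$,
\begin{equation}\label{eq:T0}
|\T_0|\ge2k'-w(W).
\end{equation}

Suppose $M$ misses two vertices $u,u'\in W$. Each has at most $\mu\le2k'-1$ neighbors in $W$, so \eqref{eq:missed} is an equality. Thus $u$ and $u'$ are middle, each has a neighbor in every edge of $M$, and $\|\{u,u'\},T\|=4$ for all $T\in\T$. The same applies to any two vertices missed by any maximum matching. If $vv'\in M$ and $u$ is adjacent to $v$, then $M-vv'+uv$ misses $v'$ and $u'$, so $v'$ is middle. Hence $w(W)\le\mu\le2k'-1$, and by \eqref{eq:T0} there is a triangle $T\in\T_0$. One of $u,u'$ can replace a vertex of $T$, contrary to (O4). So $M$ misses at most one vertex, and $|W|\le2\mu+1\le4k'-1$.

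Now suppose $\mu\ge2$, so $k'\ge2$. Since $W$ is triangle-free, $d_W(e)\le|W|$ for each edge $e$. So \eqref{eq:edges} gives $|W|\ge4k'-2$, whence $\mu=2k'-1\ge3$. For distinct $e,f\in M$, let $\gamma(e,f)$ count the triangles $T\in\T$ with $\|e\cup f,T\|\le6$. Each of them adds $2$ to the lower bound in \eqref{eq:edges}, so
\begin{equation}\label{eq:gamma}
w(e)+w(f)+2\gamma(e,f)\le2.
\end{equation}
If $M$ misses a high vertex $u$, then $\|u,V(\T)\|\ge2k-\mu>2\tau$, so $u$ is full to some triangle of $\T$. By Lemma~\ref{lem:ex}(a), $\gamma(e,f)\ge1$ for all pairs, and so $w(W)=1$. Otherwise $w(W)=\sum_{e\in M}w(e)\le\mu$ by \eqref{eq:gamma}. In both cases $\T_0\ne\emptyset$ by \eqref{eq:T0}.

If $e\in M$ has a middle end and $T\in\T_0$, then by (O4), $e$ has no common neighbor in $T$; so $\|e,T\|\le3$. By \eqref{eq:gamma}, all edges of $M$ but at most one have a middle end. Any two such edges satisfy $\gamma(e,f)\ge|\T_0|$. Hence $|\T_0|=1$ and all these edges have weight $0$. In both of the cases above we get $w(W)\le2$, and \eqref{eq:T0} yields $|\T_0|\ge2k'-2\ge2$, a contradiction.
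\end{proof}

\begin{lemma}\label{lem:three}
$F=W$, $|F|=3$ and $\mu=1$. Moreover $\tau=k-1$, $\sigma=3k$ and $w(G)\ge2k+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, $|W|\le3$. Suppose $F$ has a low vertex $x$, and let $\lambda$ be the number of low vertices in $V(\T)$. By Lemma~\ref{lem:iso} and (O3), $x$ can replace only low vertices of the triangles in $\T$. So for each $T\in\T$, $\|x,T\|$ exceeds the number of low vertices in $T$ by at most one. Thus $d(x)\le\tau+\lambda$, and
\[2k\le w(G)\le(\tau+\lambda-2k+1)+(3\tau-2\lambda)+3=2k+4-4k'-\lambda.\]
Equality must hold, with $k'=1$, $\lambda=0$, $d(x)=k-1$ and $|W|=3$. Then $\sigma\ge3k+1$ and $w(x)=-k$. So $\sigma(G-x)\ge3k$ and $w(G-x)\ge2k+k-(k-1)$, and $G-x$ is a smaller counterexample.

Hence $F=W$. From $3\ge|F|=\sigma-3\tau\ge3k'$ we get $|F|=3$, $k'=1$ and $\sigma=3k$, and $\mu=1$ by Lemma~\ref{lem:W}. Now $t=k-1$, so each of (A) and (B) gives $w(G)\ge2k+1$.
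\end{proof}

If $X=\emptyset$, then Lemma~\ref{lem:three} contradicts the theorem of Li and Zhang \cite{LZ}. We need to allow marked vertices, so we argue directly. Condition (O5) and the exchanges below have close counterparts in \cite{LZ}.

Let $\nu(T)$ be the number of vertices of $T$ that are not high. By Lemma~\ref{lem:three},
\[\sum_{v\in U}(1-w(v))=|U|-|X|-w(G)\le k-1-s-|X|.\]
So every packing $\T'$ of $k-1$ triangles, with uncovered unmarked part $F'$, satisfies
\begin{equation}\label{eq:budget}
\sum_{T\in\T'}\nu(T)+\sum_{v\in F'}(1-w(v))\le k-1-|X|.
\end{equation}

\begin{lemma}\label{lem:high}
If $u\in F$ and $F-u$ is an edge, then $u$ is high, and every triangle of $\T$ to which $u$ is full has a high vertex.
\end{lemma}

\begin{proof}
Consider any $\T'$ and $F'$ as in \eqref{eq:budget}, and a vertex $z\in F'$ that is not high and for which $F'-z$ is an edge. We claim that $z$ can replace a high vertex in some $T\in\T'$ with $\nu(T)\le1$. If not, then $\|z,T\|\le1+\nu(T)$ for all $T\in\T'$. As $F'$ is not a triangle, \eqref{eq:budget} gives
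\[d(z)\le1+|X|+(k-1)+\sum_{T\in\T'}\nu(T)\le2k-2+w(z),\]
whereas $d(z)=2k-1+w(z)$.

The claim and (O4) show that $u$ is high. Suppose $u$ is full to some $T\in\T$ with no high vertex. Let $u$ replace an unmarked vertex $z\in T$, and then apply the claim to $z$. The net effect on $F$ is that $u$ is exchanged for another high vertex, while the number of triangles with no high vertex drops. This contradicts (O5).
\end{proof}

\begin{lemma}\label{lem:path}
$F$ is a path.
\end{lemma}

\begin{proof}
Otherwise $F$ consists of an edge $e$ and an isolated vertex $u$, which is high. Then $\|u,V(\T)\|\ge2\tau+2$ and $\|e,V(\T)\|\ge4\tau$. Also $\sum_{T\in\T}\nu(T)\le\tau$ by \eqref{eq:budget}. So some $T\in\T$ satisfies
\[2\|u,T\|+\|e,T\|\ge7+2\nu(T).\]
In particular $\|u,T\|\ge1$. It suffices to find a triangle $T'\subseteq T\cup F$ with a high vertex such that all vertices of $T\setminus T'$ are high and $(T\cup F)\setminus T'$ spans a path. Indeed, exchanging $T$ for $T'$ then does no harm in (O1)--(O5) and improves (O6). For example, we are done if
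\begin{equation}\label{eq:easy}
\mbox{\em $u$ can replace a high vertex of $T$ that has a neighbor in $e$.}
\end{equation}

If $\|u,T\|=3$, then $\|e,T\|>\nu(T)$, and $e$ has no common neighbor in $T$ by Lemma~\ref{lem:ex}(a). So \eqref{eq:easy} holds. If $\|u,T\|=1$, then $\nu(T)=0$ and $\|e,T\|\ge5$. So $e$ has a common neighbor $q\in T$ not adjacent to $u$, and we take $T'=e+q$.

Finally, let $T=abc$, with $u$ adjacent to $a$ and $b$ only. Then $\|e,T\|\ge3+2\nu(T)$, so $\nu(T)\le1$. Assume \eqref{eq:easy} fails. If $\nu(T)=0$, then $c$ has no neighbor in $e$. So one of $a,b$, say $a$, is a common neighbor of $e$, and we take $T'=e+a$. If $\nu(T)=1$, then $\|e,T\|\ge5$, so $c$ has a neighbor $y$ in $e=xy$. Thus $c$ is not high, and $a,b$ are high. By Lemma~\ref{lem:ex}(a), $c$ is not a common neighbor of $e$, so both $a$ and $b$ are. Take $T'=ybc$, which leaves the path $xau$.
\end{proof}

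We can now finish the case $\sigma\ge3k$. Write $F=uvu'$. The ends $u,u'$ are high by Lemma~\ref{lem:high}, and they have no neighbors in $Y$. Hence
\begin{equation}\label{eq:surplus}
\sum_{T\in\T}(\|\{u,u'\},T\|-4)\ge2.
\end{equation}
Call $T\in\T$ \emph{heavy} if it receives at least five edges from the ends of $F$, and let $\beta\ge1$ be the number of heavy triangles. Then
\begin{equation}\label{eq:center}
\mbox{\em the center of $F$ has no neighbor in a heavy triangle.}
\end{equation}
Indeed, every vertex $q$ of a heavy triangle is adjacent to one end of $F$ and can be replaced by the other. So an edge $vq$ would contradict Lemma~\ref{lem:ex}(a).

Let $T$ be heavy. By Lemma~\ref{lem:high} it has a high vertex $z$. Replace $z$ by one end of $F$ in such a way that the other end is adjacent to $z$. We obtain an optimal packing $\T'$ whose uncovered path has ends $v$ and $z$. By \eqref{eq:center}, the set $\{v,z\}$ sends at most four edges to the new triangle, and at most three to each of the other $\beta-1$ heavy triangles of $\T$. So \eqref{eq:surplus}, applied to $\T'$, gives
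\begin{equation}\label{eq:grow}
\sum_{S\ {\rm heavy\ in}\ \T'}(\|\{v,z\},S\|-4)\ge\beta+1.
\end{equation}
Let $\beta'$ be the number of heavy triangles of $\T'$. They all belong to $\T-T$.

Suppose $\|\{u,u'\},T\|=6$. Then either end of $F$ may be used to replace $z$. The two resulting packings have the same heavy triangles, and their paths have centers $u'$ and $u$. By \eqref{eq:center}, neither $u$ nor $u'$ has a neighbor in these $\beta'$ triangles. So \eqref{eq:surplus} gives $2\beta-4\beta'\ge2$, while \eqref{eq:grow} gives $2\beta'\ge\beta+1$. These inequalities are incompatible.

Thus, in every optimal packing, each heavy triangle receives exactly five edges from the ends of the path. Now \eqref{eq:grow} says that $\beta'\ge\beta+1$. Choosing $\T$ with $\beta$ maximum gives a contradiction.

\section{Proof of Theorem~\ref{thm:main} when $\sigma<3k$}\label{sec:small}

Now (A) fails. By \eqref{eq:conv}, (B) holds and $F$ has no low vertices. Put $m=|F|$. Since $w(V(\T))\le3\tau-2s$ and $\tau\le t$, we have
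\begin{equation}\label{eq:small}
m\le3k'-1\quad\mbox{and}\quad w(F)-|Y|\ge2+2s.
\end{equation}

\begin{lemma}\label{lem:m4}
$m\ge4$.
\end{lemma}

\begin{proof}
Suppose $m\le3$. By \eqref{eq:small}, $s=0$, so $\tau=t$ and $X=Y$; also $|X|\le m-2$. As $|G|\ge3t+3$, it follows that $m=3$, and so $k\ge t+2$. Thus $G[U]$ has $3t+3$ vertices and minimum degree at least $2k-2\ge2t+2$. By Theorem~\ref{thm:CH} it has $t+1$ disjoint triangles, a contradiction.
\end{proof}

\begin{lemma}\label{lem:C4}
Any two vertices of $F$ have at most one common neighbor in $Y$.
\end{lemma}

\begin{proof}
Suppose $C=xyx'y'$ is a $4$-cycle with $x,x'\in Y$ and $y,y'\in F$. By Lemma~\ref{lem:aug}, no edge of $C$ is in a triangle. So every vertex of $G$ has at most two neighbors on $C$. For $G'=G-C$ we get
\[|G'|\ge w_{k-1}(G')\ge w_k(G)-w_k(C)\ge w_k(G)\ge3t+2.\]
If $|G'|\ge3t+3$, then $c(G')\ge k-1$ by minimality, a contradiction. So equality holds throughout, and all $3t+4$ vertices other than $x,x'$ are high. As $\sigma<3k$, we have $k\ge t+2$. Then $G-\{x,x',y\}$ has $3t+3$ vertices and minimum degree at least $2k-2\ge2t+2$. Again Theorem~\ref{thm:CH} gives $t+1$ disjoint triangles, a contradiction.
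\end{proof}

\begin{lemma}\label{lem:avg}
$\|F,T\|\le2m$ for every $T\in\T$.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching of $F$. First suppose $\mu\le1$. Then $M$ misses two vertices $u,u'$. By Lemmas~\ref{lem:ex}(c) and~\ref{lem:C4},
\[4k-2+w(u)+w(u')\le d(u)+d(u')\le4\tau+2+(|Y|+1).\]
On the other hand, \eqref{eq:small} gives $|Y|\le w(F)-2\le3k'-5+w(u)+w(u')$. Together these yield $4k'\le3k'$, which is false. So $\mu\ge2$.

Let $p=m-2\mu$. We may assume that some $v\in F$ is full to $T$. If $M$ misses $v$, then by Lemma~\ref{lem:ex}(a,c), $\|F,T\|\le3+3\mu+(p-1)\le2m$. So assume that no missed vertex is full to $T$, and let $v\in e\in M$. We apply Lemma~\ref{lem:ex}(a). If $\|e,T\|\le5$, then $\|F,T\|\le5+3(\mu-1)+2p\le2m$. If $\|e,T\|=6$, then $\|F,T\|\le6+(m-2)\le2m$.
\end{proof}

It remains to count edges. Summing degrees over $F$, and using Lemma~\ref{lem:avg} and \eqref{eq:small}, we get
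\begin{equation}\label{eq:lower}
2\|F\|+\|F,Y\|\ge(2k'-1)m+w(F)\ge\frac{m(2m-1)}3+w(F).
\end{equation}
For $x\in Y$, put $d_x=\|x,F\|$. The neighbors of $x$ in $F$ are pairwise nonadjacent, so Lemma~\ref{lem:C4} gives $\sum_{x\in Y}\binom{d_x}2\le\binom m2-\|F\|$. Every integer $d\ge0$ satisfies $2d\le3+\binom d2$. Also $\|F\|\le m^2/4$ by Mantel's theorem, and $|Y|\le w(F)-2$. Therefore
\[2\|F\|+\|F,Y\|\le\frac32\|F\|+\frac12\binom m2+\frac32|Y|\le\frac58m^2-\frac m4+\frac32w(F)-3.\]
Comparing this with \eqref{eq:lower} and using $w(F)\le m$, we obtain $m^2-14m+72\le0$. But $m^2-14m+72=(m-7)^2+23$. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proofs of Theorems~\ref{thm:t} and~\ref{thm:n} and Corollary~\ref{cor:exact}}\label{sec:deduce}

Give $G$ the standard marking. Under the hypothesis of Theorem~\ref{thm:t} we have $|G|\ge3t+2$, and if this inequality is strict, then (B) holds. Under the hypothesis of Theorem~\ref{thm:n}, (A) holds, because $\sigma(G)\ge|G|-|L_k(G)|$. So both theorems follow from Theorem~\ref{thm:main}.

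For Corollary~\ref{cor:exact}, let $G$ be an $n$-vertex graph without $k$ disjoint cycles. Put $h=|H_k(G)|$ and $\ell=|L_k(G)|$, and suppose $h-\ell\ge2k$. Note that $h-\ell\le2(n-\ell)-n$. By Theorem~\ref{thm:n} there are two possibilities. If $n-\ell\le3k-1$, then $h-\ell\le6k-2-n$, and so $n\le4k-2$. Otherwise $n-\ell=3k$ and $h-\ell=2k$, and so $n\le4k$. This proves the upper bounds.

For $n\le4k-2$, the bound is attained by $K_{3k-1}$ together with $n-3k+1$ isolated vertices. For $n\ge4k+1$, it is attained by $K_{2k-1,n-2k+1}$. For $n\in\{4k-1,4k\}$ we use a construction from \cite{KKM1}. Join an independent set of size $k$ completely to a copy of $K_{2k-1}$ and to one further vertex $x$, and attach $n-3k$ leaves to $x$. Then $h-\ell=2k$. Only $3k$ vertices lie on cycles and $x$ is in no triangle, so there are no $k$ disjoint cycles. \qed

\section{Concluding remarks}

\begin{remark}
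With no marked vertices, Theorem~\ref{thm:main} extends Theorem~\ref{thm:CH} in another way: if $k\ge2$, $|G|\ge3k+1$ and
\[\sum_{v\in V(G)}\max\{0,\,2k-d(v)\}\le|G|-2k,\]
then $G$ has $k$ disjoint cycles. The join of $K_{2k-1}$ with an independent set shows that the right side cannot be increased.
\end{remark}

\begin{remark}
We have not described the graphs without $k$ disjoint cycles for which both inequalities in Theorem~\ref{thm:n} are equalities. They have at most $4k$ vertices, and by Theorem~\ref{thm:t} each contains at least $(2k-1)/3$ disjoint triangles. It would be interesting to know whether, for large $k$, they all arise from the $3k$-vertex core of the last construction in Section~\ref{sec:deduce} by adding vertices of degree at most $1$.
\end{remark}

\end{document}
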